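\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\renewcommand\section{\@startsection{section}{1}{\z@}%
{2.0ex plus .5ex minus .2ex}{1.0ex plus .2ex}{\normalfont\large\centering}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
{1.75ex plus .5ex minus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
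\end{center}

\begin{center}
{\large\bfseries COUNTING ZEROS AND RESONANCES IN LOGARITHMIC REGIONS\\ BY GREEN'S FORMULA\par}
\vspace{1em}
\begin{minipage}{0.9\linewidth}\small
Abstract. Cunningham recently showed that the density of zeros of a holomorphic function above a logarithmic curve is governed by an indicator function recording its growth on such curves. We give a short proof of his upper bound and of his asymptotic formula, using only Green's formula with two explicit test functions. The upper bound is obtained with one integration fewer, and the asymptotic formula requires regular growth on a single curve instead of an open family of curves. We then recover his general bound for resonances of Schr\"odinger operators, with a smaller constant, and his description of the resonances of a potential on the line with $N+1$ jump-like singularities. For these potentials we also show that there are at most $N$ strings of resonances, as he conjectured.
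\end{minipage}
\end{center}

\section{INTRODUCTION}

\subsection{Results}

The resonances of a Schr\"odinger operator $-\Delta+V$, with $V\in L^\infty_c(\R^d;\C)$ and $d$ odd, are the poles of its meromorphically continued resolvent; a general reference is \cite{DZ}. We write $\mathcal R_V$ for the resonances, listed with multiplicity, and $S_V$ for the scattering matrix. Apart from finitely many points, $\mathcal R_V$ is the zero set of $\det S_V(-\lambda)$ in the lower half-plane. With this in view, Cunningham \cite[Theorems 1.2 and 1.3]{Cu} proved two general theorems on the zeros of holomorphic functions in logarithmic neighborhoods of the real axis. Our main purpose is to give an elementary proof of both.

\begin{definition}\label{def:F}
Fix an integer $\rho\geq1$. A function $f$, meromorphic near $\{\Im z\leq0\}$, belongs to $\mathcal F$ if there are $C,r_0>1$ such that
\begin{enumerate}[label=\roman*)]
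\item $|f(z)|\leq e^{C|z|^\rho}$ for $\Im z\leq0$, $|z|\geq r_0$;
\item $f$ has no zeros in $[r_0,\infty)$, and $\left|\int_{r_0}^r f'(s)/f(s)\,ds\right|\leq Cr^{\rho-1}$ for $r\geq r_0$.
\end{enumerate}
\end{definition}

This class contains the one in \cite[Definition 1.1]{Cu}. For $t\geq0$, the curve $\Gamma_t=\{\Im z=-t\log|z|,\ \Re z>0\}$ is parametrized, for large $r=|z|$, by
\[
z_t(r)=\sqrt{r^2-t^2\log^2r}-it\log r.
\]
The logarithmic indicator function and the counting function of \cite{Cu} are
\begin{gather}
\ell_f(t)=\varlimsup_{r\to\infty}\frac{\log|f(z_t(r))|}{r^{\rho-1}\log r},\label{eq:ell}\\
n(t;r)=\#\{z\colon f(z)=0,\ \Re z>0,\ -t\log(1+|z|)\leq\Im z\leq0,\ |z|<r\},\notag
\end{gather}
where zeros are counted with multiplicity. We also put
\[
\cN(t;r)=\int_0^t n(s;r)\,ds.
\]

\begin{thm}\label{thm:upper}
If $f\in\mathcal F$ and $t\geq0$, then
\begin{equation}\label{eq:upper}
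\varlimsup_{r\to\infty}\frac{\cN(t;r)}{r^\rho}\leq\frac{\ell_f(t)}{2\pi\rho},
\end{equation}
and consequently
\begin{equation}\label{eq:upper2}
\varlimsup_{r\to\infty}\frac1{r^\rho}\int_0^t\int_0^r\frac{n(s;\nu)}{\nu}\,d\nu\,ds\leq\frac{\ell_f(t)}{2\pi\rho^2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:asymp}
Let $f\in\mathcal F$ and $t>0$. Suppose that $\ell_f'(t)$ exists and that, for this value of $t$, the upper limit in \eqref{eq:ell} is a limit. Then
\[
\lim_{r\to\infty}\frac{n(t;r)}{r^\rho}=\frac{\ell_f'(t)}{2\pi\rho}.
\]
\end{thm}

Inequality \eqref{eq:upper2} is \cite[Theorem 1.2]{Cu}. Theorem \ref{thm:asymp} contains \cite[Theorem 1.3]{Cu}, where the limit in \eqref{eq:ell} is required to exist throughout an open interval around $t$.

We next give the consequences for resonances. Let $\ell_V$ be the function \eqref{eq:ell} for $f(\lambda)=\det S_V(-\lambda)$ and $\rho=d$. It is finite and convex (Lemma \ref{lem:convex}), so it has one-sided derivatives. Having \eqref{eq:upper} in place of \eqref{eq:upper2} removes a factor $e$ from the bound in \cite[Theorem 1.4]{Cu}.

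\begin{thm}\label{thm:res}
If $d$ is odd, $V\in L^\infty_c(\R^d;\C)$ and $t\geq0$, then
\[
\varlimsup_{r\to\infty}\frac{\#\{\lambda\in\mathcal R_V\colon\Im\lambda>-t\log(1+|\lambda|),\ \Re\lambda>0,\ |\lambda|<r\}}{r^d}\leq\frac{\ell_V'(2t+)}{\pi d}.
\]
\end{thm}

In dimension one, $\ell_V$ can be computed for the following potentials.

\begin{definition}\label{def:V}
A potential $V\in L^\infty_c(\R;\C)$ belongs to $\mathcal V$ if there are points $x_0<\dots<x_N$, $N\geq1$, and integers $\nu_0,\dots,\nu_N\geq0$ such that $V=0$ outside $[x_0,x_N]$ and
\begin{enumerate}[label=\roman*)]
\item $V$ extends from $(x_{j-1},x_j)$ to a function in $C^{M_j}([x_{j-1},x_j])$, where $M_j=\max\{\nu_{j-1},\nu_j\}+1$;
\item the derivatives of $V$ of order less than $\nu_j$ have no jump at $x_j$, while $J_j:=V^{(\nu_j)}(x_j+)-V^{(\nu_j)}(x_j-)\neq0$.
\end{enumerate}
\end{definition}

This is \cite[Definition 1.5]{Cu} without its non-cancellation condition (iii). We call a discontinuity of the derivative of a piecewise linear function a \emph{corner}.

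\begin{thm}\label{thm:strings}
If $V\in\mathcal V$, then
\begin{equation}\label{eq:ellV}
\ell_V(t)=\max\Big\{0,\ \max_{0\leq m<l\leq N}\big(2(x_l-x_m)t-\nu_l-\nu_m-4\big)\Big\},\qquad t\geq0,
\end{equation}
and this function has at most $N$ corners. Moreover:
\begin{enumerate}[label=\roman*)]
\item For each corner $t$ there is a sequence of resonances in $\{\Re\lambda>0\}$, of linear density $(\ell_V'(t+)-\ell_V'(t-))/2\pi$, along which $-\Im\lambda/\log\Re\lambda\to t$.
\item Every sequence of distinct resonances in $\{\Re\lambda\geq0\}$ has a subsequence along which $-\Im\lambda/\log\Re\lambda$ tends to a corner.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are \cite[Theorems 1.6 and 1.7]{Cu}. The expressions in \cite[Theorem 1.8]{Cu} for the corners and for the jumps of $\ell_V'$ are the crossing points and the differences of slopes of consecutive linear pieces of \eqref{eq:ellV}. That theorem bounds the number of corners, and so of strings of resonances, by $N(N+1)/2$. The bound $N$ is conjectured in \cite[Section 1.2]{Cu}. We do not revisit the example with infinitely many strings in \cite[Section 4]{Cu}.

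\subsection{Relation to existing work}

The indicator $\ell_f$ and its connection with the zeros are due to Cunningham \cite{Cu}, whose proof is the only earlier one known to us. It is modelled on the theory of functions of completely regular growth \cite[Chapter III]{Le}, which Christiansen \cite{Ch} had applied to resonances in sectors. Canonical products and a representation theorem in the half-plane are used to bound $|\log|f||$ off an exceptional set and in the mean on rays \cite[Lemmas 2.2 and 2.3]{Cu}. These bounds control the errors in a Jensen-type formula in curvilinear coordinates \cite[Proposition 2.4]{Cu}. A Tauberian argument then removes the exceptional set and the radial integration.

We need none of these steps. We choose a test function whose values at the zeros are, up to a negligible error, the weights with which they enter $\cN(t;r)$, and we cut it off smoothly in $|z|$. No integral over a cross-cut of the region then appears, so no pointwise lower bound for $|f|$ is needed there. The price is an area integral of $\log|f|$. A crude estimate of this integral suffices, and Green's formula supplies that too.

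The ideas behind this argument are classical. Weighting each zero by its distance to a boundary line is the idea of Littlewood's lemma \cite{Li}, and Proposition \ref{prop:main} is a smoothed version of that lemma for a curved strip. Obtaining a density of zeros as the derivative of a convex mean of $\log|f|$ is familiar from the theory of Jessen and Tornehave \cite{JT}. Hager and Sj\"ostrand \cite{HS}, \cite{Sj} count zeros by Green's formula in thin domains, exploiting the sign of the difference between $\log|f|$ and a majorant, as we do in Lemma \ref{lem:box}. Christiansen and Cunningham \cite{CC} count resonances in logarithmic regions by a Jensen-type formula for ellipses.

Strings of resonances for potentials with two or three singular points were found in \cite{Zw} and \cite{CC}. Like \cite{Fr}, \cite{CC} and \cite{Cu}, we express the scattering determinant through the product of the two reflection coefficients. We compute these with the standard WKB expansion, instead of estimating derivatives of the exact solution; the size of the reflection from a jump in a derivative is well known, see \cite{Be}. The bound $N$ comes from finding the dominant term of each factor before multiplying. For semiclassical $\delta$-potentials, the strings are described by Newton polygons in \cite{DMW}, and Brady \cite{Br} proved the corresponding bound under an assumption on the parameters. There, as here, the singularities lying between the dominant pair contribute no strings.

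\section{ZEROS IN LOGARITHMIC REGIONS}\label{sec:2}

This section proves Theorems \ref{thm:upper} and \ref{thm:asymp}, and then deduces Theorem \ref{thm:res}. Fix $f\in\mathcal F$, and let $z_j$ be its zeros in $\{\Re z>0,\ \Im z\leq0\}$, listed with multiplicity. Write $z=x+iy$ and $u=\log|f|$, and let $v$ be a continuous branch of $\arg f$ near $[r_0,\infty)$. By Definition \ref{def:F},
\begin{equation}\label{eq:hyp}
u(z)\leq C|z|^\rho\quad(y\leq0,\ |z|\geq r_0),\qquad |u(x)|+|v(x)|=O(x^{\rho-1})\quad(x\geq r_0).
\end{equation}

We use Green's formula in the following form. Let $\Omega\subset\{x>r_0,\ y<0\}$ be a bounded domain whose boundary consists of a real interval $I$ and a piecewise smooth arc $\gamma$. If $\psi\in C^2(\overline\Omega)$ is nonnegative and vanishes on $\gamma$, then
\begin{equation}\label{eq:green}
2\pi\sum_{z_j\in\Omega}\psi(z_j)=\iint_\Omega u\,\Delta\psi\,dx\,dy+\int_\gamma u\,|\nabla\psi|\,|dz|+\int_I(v\psi_x-u\psi_y)\,dx.
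\end{equation}
Indeed, $\Delta u=2\pi\sum\delta_{z_j}$ in $\Omega$, and the boundary integrand in Green's second identity is $\psi\,\partial_nu-u\,\partial_n\psi$, with $n$ the outward normal. On $\gamma$ this equals $u|\nabla\psi|$. On $I$ it equals $\psi u_y-u\psi_y=-\psi v_x-u\psi_y$, and we integrate the first term by parts, $\psi$ being zero at the ends of $I$. Zeros of $f$ on $\gamma$ do no harm: if a disc of radius $\varepsilon$ about such a zero is removed, then $\psi=O(\varepsilon)$ on the new boundary arc, which therefore contributes $O(\varepsilon|\log\varepsilon|)$.

Our first test function gives two rough bounds. All estimates below are for $R\to\infty$, with the other parameters fixed.

\begin{lm}\label{lem:box}
Let $0<a<b$ and $K>0$. Put $h=K\log R$ and $Q=[aR,bR]\times[-h,0]$. Then
\[
\iint_Q|u|\,dx\,dy=O(hR^{\rho+1}),\qquad\#\{j\colon z_j\in Q\}=O(R^{\rho+1}/h).
\]
\end{lm}

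\begin{proof}
Choose a concave quadratic polynomial $q$ with positive roots such that $q\geq2$ on $[a,b]$. Put $p=y+hq(x/R)$, and let $\Omega$ be the parabolic cap $\{y<0,\ p>0\}$. It has area $O(hR)$. Since $p\geq h$ on $Q$, it contains $Q\setminus\R$, and hence all the zeros in $Q$. The function $\psi=p^2$ vanishes together with its gradient on the parabola $p=0$. On $\overline\Omega$ we have $|\nabla\psi|=O(h)$ and, for large $R$,
\[
\Delta\psi=2|\nabla p|^2+2p\Delta p=2+O(h^2/R^2)\in[1,3].
\]
By \eqref{eq:hyp}, $u\leq M:=C'R^\rho$ on $\overline\Omega$ for some $C'>0$, and the integral over $I$ in \eqref{eq:green} is $O(hR^\rho)$. Thus \eqref{eq:green} reads
\[
2\pi\sum_{z_j\in\Omega}p(z_j)^2+\iint_\Omega(M-u)\Delta\psi\,dx\,dy=M\iint_\Omega\Delta\psi\,dx\,dy+O(hR^\rho)=O(hR^{\rho+1}).
\]
The summands and the integrand on the left are nonnegative. Both claims follow, because $|u|\leq M+(M-u)$ and $p^2\geq h^2$ on $Q$.
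\end{proof}

Our second test function counts the zeros. With $\sigma_j=-\Im z_j/\log(1+|z_j|)$, the zero $z_j$ is counted by $n(s;r)$ exactly when $\sigma_j\leq s$ and $|z_j|<r$. Hence
\begin{equation}\label{eq:N}
\cN(t;r)=\sum_{|z_j|<r}(t-\sigma_j)_+.
\end{equation}
We also write $\tau(z)=-y/\log|z|$, so that $\tau=t$ on $\Gamma_t$.

\begin{prop}\label{prop:main}
Let $t>0$. There is a function $\kappa(r)$, tending to $1$ as $r\to\infty$, such that for every nonnegative $\chi\in C_c^2((0,\infty))$,
\begin{equation}\label{eq:main}
2\pi\sum_j\chi\Big(\frac{|z_j|}R\Big)(t-\sigma_j)_+=\int\chi\Big(\frac rR\Big)\frac{u(z_t(r))}{\log r}\,\kappa(r)\,dr+O\Big(\frac{R^\rho}{\log R}\Big).
\end{equation}
\end{prop}

\begin{proof}
Choose $a,b>0$ with $\operatorname{supp}\chi\subset(2a,b)$, and let $Q$ be as in Lemma \ref{lem:box} with $K=t+1$. Writing $r=|z|$, we apply \eqref{eq:green} to
\[
\Omega=\{x>0,\ 2aR<r<bR,\ 0<\tau<t\}\subset Q,\qquad\psi=\chi(r/R)\,(t-\tau).
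\]
Here $\psi=\alpha(r)+y\beta(r)$, where $\alpha=t\chi(r/R)$ and $\beta=\chi(r/R)/\log r$. For $m=0,1,2$ we have $\alpha^{(m)}=O(R^{-m})$ and $\beta^{(m)}=O(R^{-m}/\log R)$. Since $y=O(\log R)$ in $\Omega$,
\[
|\nabla\psi|=O(1/\log R),\qquad\Delta\psi=\alpha''+\frac{\alpha'}r+y\Big(\beta''+\frac{3\beta'}r\Big)=O(R^{-2}).
\]
So the integral over $I$ is $O(R^\rho/\log R)$ by \eqref{eq:hyp}, and the area integral is $O(R^{\rho-1}\log R)$ by Lemma \ref{lem:box}.

Near the two circular sides of $\Omega$ the function $\psi$ vanishes identically, and on $\Gamma_t$ we have $|\nabla\psi|=\chi(r/R)|\nabla\tau|$. The integral over $\gamma$ is therefore the integral in \eqref{eq:main}, with
\[
\kappa(r)=|\nabla\tau(z_t(r))|\,|z_t'(r)|\log r.
\]
This tends to $1$, since $(\log r)\nabla\tau=(0,-1)+O(1/r)$ on $\Gamma_t$ and $z_t'(r)\to1$.

We have proved \eqref{eq:main} with $\tau(z_j)$ in place of $\sigma_j$. Only zeros in $Q$ contribute to either sum, and for these $|\tau(z_j)-\sigma_j|=O(1/(R\log R))$. By Lemma \ref{lem:box}, the two sums differ by $O(R^\rho/\log^2R)$.
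\end{proof}

Both main theorems now follow by letting $\chi$ approximate the characteristic function of $[1,2]$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $t=0$ both sides of \eqref{eq:upper} vanish, by \eqref{eq:hyp}. Let $t>0$, and let $c,c'$ be any real numbers with $\ell_f(t)<c<c'$. For large $r$ we have $\kappa(r)u(z_t(r))/\log r\leq cr^{\rho-1}$. If $\chi\geq1$ on $[1,2]$, then \eqref{eq:N} and \eqref{eq:main} give
\begin{equation}\label{eq:dyadic}
\cN(t;2R)-\cN(t;R)\leq\frac{cR^\rho}{2\pi}\int\chi(s)s^{\rho-1}\,ds+o(R^\rho).
\end{equation}
We can choose $\chi$ so that the integral is as close as we like to $(2^\rho-1)/\rho$. Hence the locally bounded function
\[
D(r)=\cN(t;r)-\frac{c'r^\rho}{2\pi\rho}
\]
satisfies $D(2R)\leq D(R)$ for all large $R$, and so is bounded above. This proves \eqref{eq:upper}. The double integral in \eqref{eq:upper2} equals $\int_0^r\cN(t;\nu)\,d\nu/\nu$, and $\cN(t;\nu)=0$ for small $\nu$, so \eqref{eq:upper2} follows by integration.
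\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Let $c'<c<\ell_f(t)$. Since \eqref{eq:ell} is now a limit, $\kappa(r)u(z_t(r))/\log r\geq cr^{\rho-1}$ for large $r$. For $0\leq\chi\leq1$ supported in $(1,2)$, we obtain \eqref{eq:dyadic} with the inequality reversed. As above, it follows that $D$ is bounded below. Together with \eqref{eq:upper}, this gives
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\frac{\cN(t;r)}{r^\rho}=\frac{\ell_f(t)}{2\pi\rho}.
\end{equation}
Because $n(s;r)$ is nondecreasing in $s$, for $0<\delta<t$ we have
\[
\cN(t;r)-\cN(t-\delta;r)\leq\delta\,n(t;r)\leq\cN(t+\delta;r)-\cN(t;r).
\]
Using \eqref{eq:limit} at $t$ and \eqref{eq:upper} at $t\pm\delta$, we find
\[
\frac{\ell_f(t)-\ell_f(t-\delta)}{2\pi\rho\,\delta}\leq\varliminf_{r\to\infty}\frac{n(t;r)}{r^\rho}\leq\varlimsup_{r\to\infty}\frac{n(t;r)}{r^\rho}\leq\frac{\ell_f(t+\delta)-\ell_f(t)}{2\pi\rho\,\delta}.
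\]
Let $\delta\to0$.
\end{proof}

The two main theorems are now proved, and the rest of the paper concerns the applications. These use the convexity of $\ell_f$, which is \cite[Lemma 2.1]{Cu}. For completeness we include a proof, which is essentially the Phragm\'en--Lindel\"of argument given there.

\begin{lm}\label{lem:convex}
For $f\in\mathcal F$, the function $\ell_f$ is finite, nonnegative and convex on $[0,\infty)$, and $\ell_f(0)=0$.
\end{lm}

\begin{proof}
We have $\ell_f(0)=0$ by \eqref{eq:hyp} and $\ell_f\geq0$ by \eqref{eq:upper}. For real $A,B$, the harmonic function
\[
g(z)=-\frac A\rho\Im z^\rho+B\Re(z^{\rho-1}\log z)
\]
satisfies $g(z_t(r))=(At+B+o(1))r^{\rho-1}\log r$. In $\Sigma=\{|z|>r_0,\ -\pi/(3\rho+3)<\arg z<0\}$ we have $\Re z^{\rho+1}\geq|z|^{\rho+1}/2$. So if $u-g$ is bounded above on the boundary of a subdomain of $\Sigma$, it is bounded above inside: apply the maximum principle to $u-g-\varepsilon\Re z^{\rho+1}$ and let $\varepsilon\to0$.

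Taking the subdomain to be $\Sigma$, with $B=1$ and $A$ large, gives $\ell_f(t)\leq At+1$. Now take the region between $\Gamma_{t_1}$ and $\Gamma_{t_2}$ outside a large disc, where $0\leq t_1<t_2$. We find that an affine function which strictly exceeds $\ell_f$ at $t_1$ and $t_2$ majorizes it on $[t_1,t_2]$. Thus $\ell_f$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
For $d\geq3$ we use the following known facts about the meromorphic function $s_V=\det S_V$, collected in \cite[Section 3]{Ch}. It satisfies $s_V(\lambda)s_V(-\lambda)=1$. With finitely many exceptions, the resonances lie in $\{\Im\lambda<0\}$ and coincide, with multiplicity, with the poles of $s_V$. Finally, for large $|\lambda|$,
\[
|s_V'(\lambda)/s_V(\lambda)|\leq C|\lambda|^{d-2}\quad(\lambda\in\R),\qquad\log|s_V(\lambda)|\leq C|\lambda|^d\quad(\Im\lambda\geq0);
\]
see \cite[Lemma 3.1 and Theorem 3.2]{Ch}, the latter being due to Stefanov \cite{St}. Hence $f(\lambda)=s_V(-\lambda)$ belongs to $\mathcal F$ with $\rho=d$, and the number of resonances in question is at most $n(t;r)+O(1)$. The same holds for $d=1$, by Section \ref{sec:prelim}.

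For $t>0$ we have $t\,n(t;r)\leq\cN(2t;r)$. So \eqref{eq:upper} and Lemma \ref{lem:convex} give
\[
\varlimsup_{r\to\infty}\frac{n(t;r)}{r^d}\leq\frac{\ell_V(2t)}{2\pi d\,t}\leq\frac{\ell_V'(2t+)}{\pi d}.
\]
For $t=0$, the function $n(0;r)$ is bounded and $\ell_V'(0+)\geq0$.
\end{proof}

\section{STRINGS OF RESONANCES IN DIMENSION ONE}\label{sec:3}

\subsection{Preliminaries}\label{sec:prelim}

We first recall some standard facts about scattering on the line; see \cite[Chapter 2]{DZ}, \cite{Fr} and \cite{Si}. Let $V\in L^\infty_c(\R;\C)$ and $k\neq0$. The Jost solution $\phi$ of $\phi''=(V-k^2)\phi$ equals $e^{ikx}$ to the right of $\operatorname{supp}V$. To the left of $\operatorname{supp}V$ it has the form $a(k)e^{ikx}+b(k)e^{-ikx}$. The function $ka(k)$ is entire of exponential type, the nonzero resonances are the nonzero zeros of $a$, with multiplicity, and $\det S_V(k)=a(-k)/a(k)$. Iteration of the Volterra equation for $\phi$ gives, uniformly in $x$,
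\begin{equation}\label{eq:jost}
\phi=e^{ikx}\big(1+O(|k|^{-1})\big),\qquad a(k)=1+O(|k|^{-1})\qquad(\Im k\geq0,\ |k|\geq1).
\end{equation}
It follows that $f(\lambda)=\det S_V(-\lambda)=a(\lambda)/a(-\lambda)$ belongs to $\mathcal F$ with $\rho=1$; condition (ii) holds because $f\to1$ along the real axis. It also follows that the large resonances are exactly the large zeros of $f$ in the lower half-plane.

Let $\tilde b$ be the coefficient $b$ of the reflected potential $V(-x)$. Constancy of Wronskians gives $a(k)a(-k)-b(k)b(-k)=1$ and $\tilde b(k)=-b(-k)$. Therefore
\begin{equation}\label{eq:det}
f(\lambda)=\frac{1-b(k)\tilde b(k)}{a(k)^2},\qquad k=-\lambda.
\end{equation}

The next lemma shows that each singularity of $V$ contributes one term to $b$.

\begin{lm}\label{lem:b}
Let $V\in\mathcal V$. For $\Im k\geq0$ and $|k|\geq1$,
\[
b(k)=\sum_{j=0}^N\frac{e^{2ikx_j}}{(2ik)^{\nu_j+2}}\Big((-1)^{\nu_j+1}J_j+O\Big(\frac1{1+\Im k}\Big)\Big).
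\]
\end{lm}

\begin{proof}
Put $w=0$ outside $[x_0,x_N]$, and on $(x_{j-1},x_j)$ put
\[
w=\sum_{n=1}^{M_j}\frac{c_n}{(2ik)^n},\qquad c_1=V,\qquad c_{n+1}=-c_n'-\sum_{m=1}^{n-1}c_mc_{n-m}.
\]
By induction, $c_n$ is $(-1)^{n-1}V^{(n-1)}$ plus a universal polynomial, without constant term, in the derivatives of $V$ of lower order. Hence the jump of $w$ at $x_j$ is
\[
[w]_j=(2ik)^{-\nu_j-1}\big((-1)^{\nu_j}J_j+O(|k|^{-1})\big).
\]
The recursion makes the error $E=w'+2ikw+w^2-V$ satisfy $E=O(|k|^{-M_j})=O(|k|^{-\nu_{j-1}-1})$ on $(x_{j-1},x_j)$.

The continuous function $g=\exp\big(ikx+\int_{-\infty}^xw\big)$ solves $g''=(V-k^2+E)g$ away from the $x_j$. So $W=\phi g'-\phi'g$ satisfies $W'=E\phi g$ there, and it jumps by $[w]_j(\phi g)(x_j)$ at $x_j$. Since $W=2ikb(k)$ for $x<x_0$ and $W=0$ for $x>x_N$,
\[
-2ikb(k)=\sum_{j=0}^N[w]_j(\phi g)(x_j)+\sum_{j=1}^N\int_{x_{j-1}}^{x_j}E\phi g\,dx.
\]
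By \eqref{eq:jost} and $w=O(|k|^{-1})$, we have $\phi g=e^{2ikx}(1+O(|k|^{-1}))$. The first sum thus gives the stated terms. The $j$th integral is $O\big(|k|^{-\nu_{j-1}-1}|e^{2ikx_{j-1}}|/(1+\Im k)\big)$, and is absorbed in the error of the term with index $j-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strings}}

Define the convex, piecewise linear functions
\[
A(t)=\max_m(-2x_mt-\nu_m-2),\qquad\tilde A(t)=\max_l(2x_lt-\nu_l-2),\qquad L=\max\{0,A+\tilde A\}
\]
on $[0,\infty)$. Pairs with $l\leq m$ contribute only negative values to $A+\tilde A$, so $L$ is the right side of \eqref{eq:ellV}.

We first count the corners of $L$. The function $A+\tilde A$ is negative at $0$ and tends to $+\infty$. By convexity it has a single zero $t_0$, which is the first corner of $L$. The slope of a convex function can only jump upwards, so the corners of $L$ beyond $t_0$ are exactly the corners of $A$ or of $\tilde A$ there. At any other $t>t_0$ the two maxima are attained at unique indices $m(t)$ and $l(t)$, and $m(t)<l(t)$ because $A(t)+\tilde A(t)>0$. As $t$ increases, $m(t)$ is nonincreasing and $l(t)$ is nondecreasing. Each corner beyond $t_0$ therefore raises the integer $l(t)-m(t)\in\{1,\dots,N\}$. So there are at most $N-1$ such corners, and at most $N$ in all.

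Next let $\lambda\to\infty$ along a sequence in $\{\Im\lambda\leq0\}$ for which $\tau=\tau(\lambda)=-\Im\lambda/\log|\lambda|$ tends to a point $t\in[0,\infty]$ that is not a corner of $L$. We claim that, from some term of the sequence on,
\begin{equation}\label{eq:growth}
\log|f(\lambda)|=L(\tau)\log|\lambda|+O(1).
\end{equation}
With $k=-\lambda$ we have $|k^{-\nu_j-2}e^{\pm2ikx_j}|=|\lambda|^{\mp2x_j\tau-\nu_j-2}$. Apply Lemma \ref{lem:b} to $V(x)$ and to $V(-x)$. If $t<t_0$, then $b\tilde b=O(|\lambda|^{A(\tau)+\tilde A(\tau)})\to0$. If $t>t_0$, then $\Im k\to\infty$, so the errors in the lemma tend to zero. In $b$ the term belonging to $x_{m(t)}$ then dominates all the others, and in $\tilde b$ the term belonging to $x_{l(t)}$ does; here $m(\infty)=0$ and $l(\infty)=N$. So $|b\tilde b|$ is asymptotic to a positive multiple of $|\lambda|^{A(\tau)+\tilde A(\tau)}$, which tends to infinity. In both cases \eqref{eq:growth} follows from \eqref{eq:jost} and \eqref{eq:det}.

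Taking $\lambda\in\Gamma_t$ in \eqref{eq:growth} shows that \eqref{eq:ell} is a limit, equal to $L(t)$, whenever $t$ is not a corner. Since $\ell_V$ is continuous on $(0,\infty)$ by Lemma \ref{lem:convex}, this proves \eqref{eq:ellV}.

A sequence of distinct resonances tends to infinity, and \eqref{eq:growth} cannot hold along any of its subsequences. Hence every limit point of $\tau$ in $[0,\infty]$ along such a sequence is a corner. When $\tau$ is bounded and $\Re\lambda\geq0$ we have $\Re\lambda\sim|\lambda|$, and (ii) follows.

Finally, let $t$ be a corner, and choose $0<\delta<t$ so that $[t-\delta,t+\delta]$ contains no other. By Theorem \ref{thm:asymp} at $t\pm\delta$,
\[
\lim_{r\to\infty}\frac{n(t+\delta;r)-n(t-\delta;r)}r=\frac{\ell_V'(t+)-\ell_V'(t-)}{2\pi}.
\]
Along the resonances counted by this difference, every limit point of $\tau$ is a corner in $[t-\delta,t+\delta]$. Thus $\tau\to t$, which proves (i). \qed

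\end{document}
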